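\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem*}{Discrete problem}
\newtheorem*{remark*}{Remark}
\providecommand{\keywords}[1]{\textbf{\textit{Keywords:}} #1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{A uniformly convergent numerical inverse scattering transform\\ for the sine-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a numerical inverse scattering transform for the sine-Gordon equation on the line and prove that it converges uniformly in $x$ and $t$. Given the scattering data, the solution at any point is obtained to accuracy $\eps$ from one linear system. The system is never singular, and its condition number is at most a power of $1/\eps$. Its size is $O(\log^2(1/\eps))$ for analytic initial values and $O(\eps^{-\gamma})$, for every $\gamma>0$, for Schwartz-class initial values. None of these bounds depends on $x$ or $t$. Multiple eigenvalues and spectral singularities of any finite order are allowed, and the continuous scattering data are sampled on the real axis only.
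\end{abstract}
\keywords{sine-Gordon equation; numerical inverse scattering transform; Riemann-Hilbert problem; uniform convergence; spectral singularities}

\section{Introduction}
This paper concerns the initial-value problem for the sine-Gordon (SG) equation,
\begin{align}
u_{tt}-u_{xx}+\sin u=0,\qquad x\in\R,\quad t\ge0. \label{sg}
\end{align}
Its solutions contain kinks, breathers and slowly decaying radiation. Time-stepping methods become more expensive and less accurate as $t$ grows. The inverse scattering transform \cite{akns,kaup} avoids time-stepping, since it expresses $u(x,t)$ through a Riemann-Hilbert problem (RHP) in which $x$ and $t$ are parameters.

Trogdon, Olver and Deconinck \cite{tod} combined contour deformation with collocation to obtain a numerical inverse scattering transform (NIST). Deconinck, Trogdon and Yang \cite{dty} developed it for \eqref{sg} and showed by experiment that it is spectrally accurate, uniformly in $x$ and $t$. They assume that the initial values decay exponentially and that the scattering coefficient $a(z)$ has only simple, non-real zeros. The NIST continues to be extended to other equations \cite{cuiwang,zhangchen}, and there are alternatives that avoid deformation \cite{rational,kravchenko}.

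Less has been proved. The closest result is that of Olver and Trogdon \cite{ot}, who give sufficient conditions for uniform accuracy. One of their hypotheses is a bound on the inverse of the discretized operator. Trogdon \cite{fourier} proves convergence of spectral methods for a fixed scalar RHP on the circle. Bessonov and Gubkin \cite{bg} solve the defocusing Ablowitz-Ladik lattice with a proved cost $O(\mathbf n\log^2\mathbf n)$, where $\mathbf n=t+\log(1/\eps)$ grows with time. Ni and Ying \cite{niying} prove floating-point stability of a discrete inverse transform, under hypotheses that exclude solitons and spectral singularities. The long-time asymptotics of \eqref{sg} in \cite{cvz,cll} also require generic spectral data. Real and multiple zeros of $a$ can be hidden inside a large circle \cite{zhou2,bilmanmiller}, but the jump on that circle grows exponentially with $t$.

We give a different discretization, for which uniform accuracy can be proved without generic assumptions. We normalize $u(+\infty,0)=0$ and consider two classes of real initial values.
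\begin{enumerate}
\item[(S)] The functions $u_x(\cdot,0)$, $u_t(\cdot,0)$ and $\sin(u(\cdot,0)/2)$ are of Schwartz class, and $a$ has no real zero of infinite order.
\item[(A)] The initial values extend analytically to a neighborhood of a strip $|\Im x|\le y_0$, and the three functions in (S) decay exponentially in the strip.
\end{enumerate}
The condition on $a$ in (S) is automatic if the three functions decay exponentially on $\R$. Thus (S) contains (A) and all exponentially decaying Schwartz-class data, whatever their spectrum. Let $\|\cdot\|$ be the spectral norm and let
\[
\Theta(\alpha)=\begin{pmatrix}\cos\alpha&-\sin\alpha\\ \sin\alpha&\cos\alpha\end{pmatrix}.
\]

\begin{theorem}\label{main}
For $0<\eps<1/2$, let $N_\eps=\eps^{-\gamma}$ in case (S), where $\gamma>0$ is arbitrary and fixed, and let $N_\eps=\log^2(1/\eps)$ in case (A). Suppose that the zeros of $a$ and the norming data of Section \ref{evolution} are given. From the values of the scattering coefficients $a,b$ at $O(N_\eps)$ real points, independent of $x$ and $t$, the method of Sections \ref{data} and \ref{nist} computes a matrix $\Theta_\eps(x,t)$ with
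\[
\sup_{x\in\R,\ t\ge0}\big\|\Theta_\eps(x,t)-\Theta(u(x,t)/2)\big\|\le\eps .
\]
For each $(x,t)$ it solves one nonsingular linear system of size $O(N_\eps)$ and condition number at most $\eps^{-C}$, and it uses $O(N_\eps^3)$ operations. The constants depend only on the initial values and on $\gamma$.
\end{theorem}

An operation is an exact arithmetic operation or the evaluation of an elementary function. The first column of $\Theta_\eps$ approximates $\cos(u/2)$ and $\sin(u/2)$. In terms of the size $N$ of the system, the error is $O(e^{-c\sqrt N})$ in case (A), and it can be made smaller than any given power of $1/N$ in case (S). To our knowledge, this is the first unconditional proof that a NIST reaches a prescribed accuracy at a cost independent of $x$ and $t$.

Several ingredients are known. The triangular factorizations and the function $\delta$ are those of Deift and Zhou \cite{dz,cvz}. The solvability argument is a rational version of Zhou's vanishing lemma \cite{zhou1}. The quadrature is a sinc rule \cite{stenger}, whose nodes cluster exponentially as in Newman's rational approximation \cite{newman}. Replacing a jump by poles reverses the passage from many solitons to a continuum \cite{kmm,ggjm}; for that passage \cite{ygw} obtains an $O(1/N)$ rate on compact sets of $(x,t)$. Maximum principles for matrix factorization appear in \cite{cs,donaldson}. Unitarity and the Phragm\'en-Lindel\"of principle are used in \cite{ack} to obtain bounds uniform in time for the focusing nonlinear Schr\"odinger equation.

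The new step is a backward error analysis. We show that the discrete solution solves exactly a nearby factorization problem on the real line. Lemma \ref{compare} then bounds the error with an absolute constant, so no estimate for the inverse of a singular integral operator is needed. The paper is theoretical: we report no computations, and we have not optimized the constants.

\section{Integrability and Riemann-Hilbert problems}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. Equation \eqref{sg} is the compatibility condition of the Lax pair \cite{kaup}
\begin{align}
\psi_x=X_+\psi,\quad \psi_t=X_-\psi,\qquad
X_\pm=-\frac{iz}{4}\sigma_3\pm\frac{i}{4z}(\sigma_3\cos u+\sigma_1\sin u)-\frac i4(u_x+u_t)\sigma_2. \label{lax}
\end{align}
We write $\C_+$ for the upper half-plane, $\dagger$ for the conjugate transpose, $F^*(z)=\overline{F(\bar z)}$, and
\[
\theta(z)=\frac i2\left[\Big(z-\frac1z\Big)x+\Big(z+\frac1z\Big)t\right],\qquad
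L(f)=\begin{pmatrix}1&0\\f&1\end{pmatrix},\qquad U(g)=\begin{pmatrix}1&g\\0&1\end{pmatrix}.
\]
The letter $s$ denotes a real value of $z$. Constants $C,c>0$ may change from line to line and never depend on $x$, $t$ or $\eps$.

\subsection{Direct scattering}
Let $\psi^\pm=m^\pm e^{-\theta\sigma_3/2}$ be the joint solutions of \eqref{lax} with $m^\pm\to I$ as $x\to\pm\infty$. Subscripts denote columns. For real $s\ne0$ the matrices $X_\pm$ are traceless and skew-Hermitian, so $m^\pm\in SU(2)$. The scattering coefficients do not depend on $x,t$ and are defined by
\begin{align}
m_1^-=a\,m_1^++b\,e^{\theta}m_2^+,\qquad |a|^2+|b|^2=1. \label{ab}
\end{align}
In particular $a=\det(m_1^-,m_2^+)$.

We use the following standard facts for Schwartz-class data \cite{kaup,ft,cvz,bm}. They come from the Volterra equations for $m^\pm$ when $|z|\ge1$, and for $\Theta(-u/2)m^\pm$ when $|z|\le1$.
\begin{enumerate}
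\item[(F1)] For each $(x,t)$, the matrix $(m_1^-,m_2^+)$ is analytic in $\C_+$ and continuous on $\overline{\C_+}\cup\{\infty\}$. It equals $I$ at $z=\infty$ and $\Theta(u/2)\operatorname{diag}(a(0),1)$ at $z=0$, where $a(0)=\pm1$.
\item[(F2)] The function $a$ is smooth on $\overline{\C_+}\setminus\{0\}$. For $|s|\ge1$, all derivatives of $a(s)$ and $a(-1/s)$ are bounded, while $b(s)$, $b(-1/s)$ and their derivatives decay faster than any power of $s$.
\item[(F3)] If the data decay exponentially, then $a(z),b(z),a(-1/z),b(-1/z)$ are bounded and analytic on $\{|\Im z|<d_0,\ |z|>1/2\}$ for some $d_0>0$.
\end{enumerate}
By (F3), exponential decay excludes real zeros of infinite order.

In case (A) we also have
\begin{align}
|b(s)|\le Ce^{-y_0|s-1/s|/2}. \label{bdecay}
\end{align}
Indeed, for real $s$ the exponentials in the Volterra equations remain unimodular when the integrals are taken along horizontal lines in the $x$-plane. Hence $m^\pm(x,0,s)$ continue analytically to the strip and are bounded at $x=\pm iy_0$, uniformly in $s$. Evaluating $be^\theta=\det(m_1^+,m_1^-)$ at these two points gives \eqref{bdecay}.

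By (F2) and Taylor's theorem, a real zero of finite order is isolated in $\overline{\C_+}$. So in case (S) the function $a$ has finitely many zeros $\kappa\in\C_+$, the \emph{eigenvalues}, and a finite set $Z$ of real zeros, the \emph{spectral singularities}. Writing $\mu_\lambda$ for the order of a zero $\lambda$, we have
\begin{align}
a(z)=a_0(z)\,B_0(z)\prod_{\lambda\in Z}\Big(\frac{z-\lambda}{z+i}\Big)^{\mu_\lambda},\qquad
B_0(z)=\prod_\kappa\Big(\frac{z-\kappa}{z-\bar\kappa}\Big)^{\mu_\kappa}, \label{factor}
\end{align}
where $a_0$ and $1/a_0$ are bounded and analytic in $\C_+$. On the real line we define
\[
\rho=\frac ba,\qquad q=\frac{\bar\rho}{1+|\rho|^2}=a\bar b,\qquad \ell=\log(1+|\rho|^2)=-\log|a|^2 .
\]

\subsection{Time evolution of the discrete data}\label{evolution}
Let $\kappa$ be an eigenvalue and take $x=t=0$. Since $\psi_2^+(\kappa)\ne0$, there is a vector $\mathbf v$, analytic near $\kappa$, with $\det(\mathbf v,\psi_2^+)=1$. Then $\psi_1^-=a\mathbf v+\beta\psi_2^+$ with $\beta$ analytic. Let $p_\kappa$ be the principal part of $\beta/a$ at $\kappa$. Then
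\begin{align}
\psi_1^-/a-p_\kappa\psi_2^+\quad\text{is analytic at }\kappa. \label{norming}
\end{align}
The transfer matrix of \eqref{lax} from $(0,0)$ to $(x,t)$ is analytic for $z\ne0$. Therefore \eqref{norming} holds for all $(x,t)$ with the same $p_\kappa$. We call the $p_\kappa$ the \emph{norming data}. For a simple eigenvalue, the residue of $p_\kappa$ is the usual norming constant.

\subsection{Inverse scattering}
Let $\Phi=(m_1^-/a,\,m_2^+)$ in $\C_+$. Then $\det\Phi=1$, and by \eqref{ab}, (F1) and \eqref{norming},
\begin{align}
\Phi=m^+L(\rho e^\theta)\ \text{ on }\R,\qquad \Phi L(-p_\kappa e^\theta)\ \text{ is analytic at }\kappa,\qquad
\Phi(\infty)=I,\qquad\Phi(0)=\Theta(u/2). \label{rhp}
\end{align}
Since $m^+$ is unitary, $\Phi^\dagger\Phi=L(\rho e^\theta)^\dagger L(\rho e^\theta)$ on $\R$. This is the jump condition of the usual RHP \cite{cvz,dty}. We work with \eqref{rhp} directly, as it holds almost everywhere on $\R$ even if $\rho$ has poles there.

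We need the Smirnov class $N^+$ of $\C_+$ \cite{garnett}. It is an algebra containing the Hardy spaces $H^2$ and $H^\infty$. It is closed under division by outer functions, and under division by finite Blaschke products when the quotient is analytic. If $F\in N^+$, then $\log|F|$ is at most the Poisson integral of its boundary values.

\begin{lemma}\label{compare}
Let $R$ be a $2\times2$ matrix with entries in $N^+$ and $\det R=1$. Suppose that $R(iy)\to I$ as $y\to\infty$, and that $R(iy)$ tends to a unitary matrix $R_0$ as $y\to0$. Then
\[
\|R_0-I\|\le4E,\qquad E=\int_\R\log\|R(s)\|\,\frac{ds}{|s|}.
\]
\end{lemma}
\begin{proof}
We may assume $E\le1/2$, because $\|R_0-I\|\le2$. Since $\det R=1$, we have $\|R^{-1}\|=\|R\|\ge1$. Let $h\ge0$ be the Poisson integral of $\log\|R\|$. Applying the Poisson inequality to $\mathbf v_1^\dagger R\mathbf v_2$ for unit vectors $\mathbf v_1,\mathbf v_2$ gives $\|R\|\le e^h$ in $\C_+$. From the form of the Poisson kernel,
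\begin{align}
h(iy)\le\frac{E}{2\pi},\qquad\int_0^\infty h(iy)\,\frac{dy}y=\frac E2. \label{poisson}
\end{align}
Fix $y>0$ and put $h_0=h(iy)$ and $Y=R(iy)^{-1}R'(iy)$. Let $H$ be analytic with $\Re H=h$ and $H(iy)=h_0$. For a unit vector $\mathbf v$, the function
\[
F(z)=e^{-h_0-H(z)}\,\mathbf v^\dagger R(iy)^{-1}R(z)\mathbf v
\]
satisfies $|F|\le1$ and $F(iy)=e^{-2h_0}$. The Schwarz-Pick inequality $|F'(iy)|\le(1-e^{-4h_0})/(2y)$ reads
\[
|\mathbf v^\dagger Y\mathbf v-H'(iy)|\le\sinh(2h_0)/y .
\]
The matrix $Y$ is traceless, so replacing $\mathbf v$ by an orthogonal unit vector changes the sign of $\mathbf v^\dagger Y\mathbf v$. Hence $|\mathbf v^\dagger Y\mathbf v|\le\sinh(2h_0)/y$.

The norm of a matrix is at most twice its numerical radius, and $2h_0\le1/(2\pi)$. Therefore $\|Y\|\le4.04\,h_0/y$, and $\int_0^\infty\|Y\|\,dy\le2.02E$ by \eqref{poisson}. Gronwall's inequality gives $\|R_0-I\|\le e^{2.02E}-1$, which is at most $4E$ for $E\le1/2$.
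\end{proof}

The weight $ds/|s|$ is invariant under Lorentz boosts, which rescale $s$. The logarithm makes the poles of $\rho$ integrable.

\section{Approximation of the scattering data}\label{data}
Everything in this section is independent of $x$ and $t$.

\subsection{Panels and lenses}
Fix $d_*\in(0,1]$ such that $\Im\kappa\ge4d_*$ and $\Im(-1/\kappa)\ge4d_*$ for all eigenvalues. A \emph{standard panel} is an interval $J=[s_J-d\Lambda,\,s_J+d\Lambda]\subset\{|s|\ge1\}$, together with the parameter $d\in(0,d_*]$. Its map and its \emph{lens} are
\[
\varphi(w)=s_J+d\log\frac{1+e^{w+\Lambda}}{e^w+e^\Lambda},\qquad \Omega_J=\varphi\big(\{0<\Im w<\pi/2\}\big).
\]
An \emph{inverted panel} is the image of a standard one under $z\mapsto-1/z$. It has the same $d$ and $\Lambda$, and its map is $-1/\varphi$. Let
\[
\omega(z,J)=\frac1\pi\int_J\frac{\Im z}{|z-s|^2}\,ds
\]
be the harmonic measure in $\C_+$.

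\begin{lemma}\label{geometry}
Let $w=y+iv$ with $0<v\le\pi/2$.
\begin{enumerate}
\item[(a)] For a standard panel,
\[
\varphi'(y)\le\min(1,e^{\Lambda-|y|}),\qquad |\varphi'(w)|\le2\varphi'(y),\qquad \varphi'(y)\sin v\le\Im\varphi(w)\le dv .
\]
\item[(b)] For every panel, $\omega(\varphi(w),J)\ge1-v/\pi$. Thus $\Omega_J$ lies in the open half-disc with diameter $J$.
\item[(c)] The lens of a subinterval of $J$, with the same $d$, is contained in $\Omega_J$.
\item[(d)] On every lens, $|B_0|\ge3^{-\sum\mu_\kappa}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Harmonic measure and $|B_0|$ are invariant when $z$, $J$ and the eigenvalues are all mapped by $z\mapsto-1/z$. So it suffices to treat standard panels. We have
\[
\varphi'(w)=\frac{d\sinh\Lambda}{\cosh w+\cosh\Lambda}.
\]
Since $\Re\cosh w\ge0$, the squared modulus of the denominator is at least $\sinh^2y+\cosh^2\Lambda\ge(\cosh y+\cosh\Lambda)^2/4$. Its modulus is at most $\cosh y+\cosh\Lambda$, and its argument lies in $[-v,v]$. This gives the first two bounds in (a), and also $\Re\varphi'(w)\ge\varphi'(y)\cos v$. Integrating in $v$ gives the lower bound for $\Im\varphi$.

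The function $\varphi$ maps $0<\Im w<\pi$ conformally onto the strip $0<\Im z<\pi d$, and it maps $\R$ onto the interior of $J$. So $1-v/\pi$ is the harmonic measure of $J$ in that strip, evaluated at $z=\varphi(w)$. This quantity increases with $J$, which gives (c). It is at most $1-\Im z/(\pi d)$, which completes (a). It is at most $\omega(z,J)$, which gives (b), since the half-disc is the set $\{\omega>1/2\}$. Finally, $\Im z\le2d_*$ on the lens, so each factor of $B_0$ has modulus at least $1/3$.
\end{proof}

An \emph{approximation of the data} consists of $M$ panels with disjoint interiors and three functions $\tilde\rho,\tilde q,\tilde\ell$ that vanish on the rest of $\R$. On each panel, $\tilde\rho$ and $\tilde q$ extend analytically to a neighborhood of the closed lens. The function $\tilde\ell$ is real and piecewise polynomial, in $s$ for $|s|\ge1$ and in $1/s$ for $|s|\le1$.

Let $\cA\ge1$ be a bound for $|\tilde\rho|$ and $|\tilde q|$ on the lenses and for $e^{|\tilde\ell|}$ on $\R$. Define
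\begin{align}
\cL=\sum_J(1+\Lambda_J),\qquad
\cE=\int_\R\Big[\log(1+|\rho-\tilde\rho|)+\tfrac12|\ell-\tilde\ell|+e^{\tilde\ell}|q-\tilde q|\Big]\frac{ds}{|s|}. \label{E}
\end{align}

\subsection{Computing the approximation}
\begin{proposition}\label{approx}
For small $\eps$ there is an approximation of the data with $\cE\le\eps/8$ and $\cA\le\eps^{-C}$, such that
\[
M\le\cL=O(\eps^{-2\gamma/3})\ \text{ in case (S)},\qquad M=O(1),\quad\cL=O(\log(1/\eps))\ \text{ in case (A)}.
\]
The function $\tilde\ell$ has $O(N_\eps)$ coefficients. For any fixed $C'$, there are $O(N_\eps)$ real samples of $a$ and $b$ that determine $\tilde\ell$ and give $\tilde\rho,\tilde q$ at any point of a lens to within $\eps^{C'}$, in $O(N_\eps)$ operations per point.
\end{proposition}
\begin{proof}
We describe the construction for $|s|\ge1$. For $|s|\le1$, apply it to $\rho(-1/s)$, $q(-1/s)$, $\ell(-1/s)$ and invert the panels.

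Let $\mu$ be the largest order of a real zero, with $\mu=0$ if there is none. Put $\Delta(s)=\min(1,\operatorname{dist}(s,Z))$ and $\eta=\eps^2$. The panels will cover the set
\[
S=\{1\le|s|\le K,\ \Delta(s)\ge\eta\}.
\]
Off $S$, the integrand in \eqref{E} is at most $C|b|$ for large $|s|$, and at most $C(1+|\log\Delta|)$ near $Z$. Its contribution to $\cE$ is at most
\begin{align}
C\int_{|s|>K}|b|\,\frac{ds}{|s|}+C\eta\log(1/\eta). \label{tail}
\end{align}
For $0<\nu<1$, a \emph{$\nu$-mesh} is a partition of $S$ into intervals, each of length at most $\nu$ times the minimum of $\Delta$ on it. Geometric grading toward $Z$ gives such a mesh with $O((K+\log(1/\eta))/\nu)$ intervals.

\emph{Case (S).} Fix an integer $k\ge3(4\mu+2)/\gamma$ and take $K=1/\nu=\eps^{-\gamma/3}$. The panels are the intervals of the $\nu$-mesh, with $d=|J|/2$ and $\Lambda=1$. There are $O(\eps^{-2\gamma/3})$ of them, and $d\le d_*$ for small $\eps$. Let $\tilde\rho,\tilde q,\tilde\ell$ interpolate $\rho,q,\ell$ at $k$ Chebyshev points on each panel. By (F2),
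\[
|\rho^{(k)}|\le C\Delta^{-\mu-k},\qquad|\ell^{(k)}|\le C\Delta^{-k},\qquad|q^{(k)}|\le C.
\]
So the interpolation error is at most $C\nu^k\eta^{-\mu}$ for $\rho$, and at most $C\nu^k$ for $\ell$ and $q$. A polynomial of degree less than $k$ is bounded on a half-disc by $C_k$ times its maximum on the diameter. Hence we may take $\cA=C\eta^{-2\mu}$. With \eqref{tail} and (F2),
\[
\cE\le C\big(K^{-k}+\eta\log(1/\eta)+\nu^k\eta^{-2\mu}\log K\big)=O(\eps^2\log(1/\eps)).
\]

\emph{Case (A).} By \eqref{bdecay}, a choice $K=C\log(1/\eps)$ makes \eqref{tail} of order $\eps^2\log(1/\eps)$. The panels are the components of $S$, with a small fixed $d$. Thus $M=O(1)$ and $\cL=O(K)$. Take $\tilde\rho=b/a$ and $\tilde q=ab^*$, continued to the lenses by (F3). By Lemma \ref{geometry}(b), the lenses stay at distance at least $\eta$ from $Z$. So \eqref{factor} and Lemma \ref{geometry}(d) give $|a|\ge c\eta^{C}$ on them.

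The function $\ell=-\log(aa^*)$ is analytic and $O(\log(1/\eta))$ in a disc of radius $c\Delta(s)$ about each $s\in S$. On a $\nu$-mesh with small fixed $\nu$, its Chebyshev interpolants therefore converge geometrically in the degree \cite[Ch.~8]{atap}. Degree $O(\log(1/\eps))$ gives $|\ell-\tilde\ell|\le\eps^2$ on $S$, using $O(\log^2(1/\eps))$ samples. Hence $\cE=O(\eps^2\log(1/\eps))$ and $\cA\le\eps^{-C}$.

It remains to evaluate $\tilde\rho$ and $\tilde q$. Cover $1\le|s|\le K$ by $O(K)$ intervals of a small fixed length, and interpolate $a$ and $b$ at Chebyshev points on each. By (F3), the interpolants converge geometrically on Bernstein ellipses of a fixed size. For small $d$, these ellipses cover the lenses and their reflections. Since $|a|\ge c\eta^C$ on the lenses, degree $O(\log(1/\eps))$ gives the accuracy $\eps^{C'}$.
\end{proof}

Each step of this construction amplifies errors in the samples by at most a power of $1/\eps$. So the samples are needed only to $O(\log(1/\eps))$ digits.

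\section{Numerical inverse scattering}\label{nist}
Fix an approximation of the data, an integer $n\ge1$ and a point $(x,t)$.

\subsection{The regions of the $(x,t)$-plane}
The regions differ only in the value of one number $z_0$:
\begin{enumerate}
\item Region 1, $x\ge t$: $z_0=0$.
\item Region 2, $x\le-t$ and $(x,t)\neq(0,0)$: $z_0=\infty$.
\item Region 3, $|x|<t$: $z_0=\sqrt{(t-x)/(t+x)}$.
\end{enumerate}
No transition region is needed. We have
\[
\Re\theta=-\frac{\Im z}{2}\Big[x+t-\frac{t-x}{|z|^2}\Big].
\]
So in $\C_+$ we have $|e^\theta|\le1$ for $|z|>z_0$, and $|e^{-\theta}|\le1$ for $|z|<z_0$.

Split any panel that has $z_0$ or $-z_0$ in its interior, keeping $d$. This increases $M$ and $\cL$ by at most $2$, and it preserves $\cA$ by Lemma \ref{geometry}(c). Call a panel \emph{lower} if it lies in $|s|\ge z_0$, and \emph{upper} otherwise. The names refer to the triangular factor that the panel will carry. By Lemma \ref{geometry}(b),
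\begin{align}
|e^\theta|\le1\ \text{ on lower lenses},\qquad|e^{-\theta}|\le1\ \text{ on upper lenses}. \label{sign}
\end{align}
Define
\[
\delta(z)=\exp\left(\frac1{2\pi i}\int_{-z_0}^{z_0}\frac{\tilde\ell(s)}{s-z}\,ds\right),\qquad z\in\C_+ .
\]
The integral is elementary, because $\tilde\ell$ is piecewise polynomial. The function $\log|\delta|^2$ is the Poisson integral of $\tilde\ell\,1_{|s|<z_0}$. Hence
\begin{align}
\cA^{-1}\le|\delta|^2\le\cA\ \text{ in }\C_+,\qquad
|\delta(s)|^2=\begin{cases}e^{\tilde\ell(s)},&|s|<z_0,\\1,&|s|>z_0.\end{cases} \label{delta}
\end{align}
Moreover $\delta(\infty)=1$ and $|\delta(0)|=1$.

\subsection{The discrete Riemann-Hilbert problem}
Each panel carries the \emph{nodes} and weights
\[
\zeta=\varphi\Big(\frac jn+\frac{i\pi}6\Big),\qquad h_\zeta=\frac1{2\pi in}\,\varphi'\Big(\frac jn+\frac{i\pi}6\Big),\qquad j\in\mathbb Z,\quad|j|\le n(\Lambda+5n).
\]
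Let $p$ be the sum over the eigenvalues of the principal parts of $p_\kappa e^\theta\delta^{-2}$ at $\kappa$. Define the rational functions
\begin{align}
P(z)=\sum_{\text{lower nodes}}\frac{h_\zeta\,(\tilde\rho\,\delta^{-2}e^{\theta})(\zeta)}{z-\zeta}-p(z),\qquad
Q(z)=\sum_{\text{upper nodes}}\frac{h_\zeta\,(\tilde q\,\delta^{2}e^{-\theta})(\zeta)}{z-\zeta}. \label{PQ}
\end{align}
In \eqref{PQ} we allow each value $\tilde\rho(\zeta)$, $\tilde q(\zeta)$ to have an error of at most $e^{-5n}$.

Let $\cP$ consist of the lower nodes and the eigenvalues, counted with multiplicity, and let $\cQ$ consist of the upper nodes. The total number of these points is
\begin{align}
N\le C(n\cL+n^2M)+\sum_\kappa\mu_\kappa. \label{N}
\end{align}

\begin{problem*}
Find a rational $2\times2$ matrix $W$, with $W(\infty)=I$ and no poles outside $\cP\cup\cQ\cup\bar\cP\cup\bar\cQ$, such that
\[
WL(P),\qquad WU(Q),\qquad WU(-P^*),\qquad WL(-Q^*)
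\]
are analytic at the points of $\cP$, $\cQ$, $\bar\cP$, $\bar\cQ$, respectively. The output of the method is $W(0)\delta(0)^{\sigma_3}$.
\end{problem*}

Let $\chi=(\chi_1,\chi_2)$ be a row of $W$. At a point of $\cP$, the condition says that $\chi_2$ is analytic and that $\chi_1$ has the same principal part as $-P\chi_2$. The other conditions are similar. We obtain $2N$ linear equations for the $2N$ coefficients of the principal parts, with the same matrix for both rows. If all eigenvalues are simple and $c_\lambda$ is the residue of $P$ or $Q$ at $\lambda$, the equations are
\begin{align*}
\chi_1(z)&=\chi_1(\infty)-\sum_{\lambda\in\cP}\frac{c_\lambda\chi_2(\lambda)}{z-\lambda}+\sum_{\lambda\in\cQ}\frac{\bar c_\lambda\chi_2(\bar\lambda)}{z-\bar\lambda},\\
\chi_2(z)&=\chi_2(\infty)-\sum_{\lambda\in\cQ}\frac{c_\lambda\chi_1(\lambda)}{z-\lambda}+\sum_{\lambda\in\cP}\frac{\bar c_\lambda\chi_1(\bar\lambda)}{z-\bar\lambda}.
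\end{align*}

\begin{lemma}\label{solvable}
The discrete problem has a unique solution. It satisfies $\det W=1$, and $W(s)$ is unitary for real $s$.
\end{lemma}
\begin{proof}
Let the row $\chi$ satisfy the condition at $\lambda\in\cP$, and let the row $\hat\chi$ satisfy the condition at $\bar\lambda$. Then
\begin{align}
\chi(z)\hat\chi(\bar z)^\dagger=\big[\chi(z)L(P(z))\big]\big[\hat\chi(\bar z)U(-P^*(\bar z))\big]^\dagger \label{pair}
\end{align}
is analytic at $\lambda$. The same holds for $\lambda\in\cQ$.

If $\chi$ solves the homogeneous system, then $\chi(z)\chi(\bar z)^\dagger$ is analytic in $\C_+$ and is $O(z^{-2})$. So $\int_\R|\chi|^2\,ds=0$ and $\chi=0$. The square system is therefore nonsingular.

By \eqref{pair}, $W(z)W(\bar z)^\dagger$ has no poles in $\C_+$, and by symmetry it has none in the lower half-plane. The function $\det W$ has no poles either. Both are constant, and their values at infinity are $I$ and $1$.
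\end{proof}

\subsection{Two estimates for the nodes}
The first estimate replaces a function on a panel by a meromorphic function with poles at the nodes. It tolerates exponential growth in the lens.

\begin{lemma}\label{quad}
Let $F$ be analytic in $\Omega_J$ and continuous up to $J$, except at finitely many points. Suppose that
\[
|F(\varphi(w))|\le A\exp\Big(\frac{2\pi n}3\Im w\Big),\qquad0<\Im w<\pi/2.
\]
For the nodes of $J$, let $F_\zeta$ be numbers with $|F_\zeta-F(\zeta)|\le Ae^{-3n}$. Then there is a function $\tilde F$ with $\tilde F-\sum_\zeta h_\zeta F_\zeta/(z-\zeta)\in H^2$, such that $\tilde F(iy)\to0$ as $y\to0$ and as $y\to\infty$, and
\[
\int_\R|\tilde F-F1_J|\,\frac{ds}{|s|}\le CA(1+\Lambda)e^{-3n}.
\]
The constant $C$ is absolute.
\end{lemma}
\begin{proof}
Put
\begin{gather*}
\cK(z,\zeta)=\frac1{\zeta-z}-\frac{i}{\zeta(z+i)}=\frac{z(\zeta+i)}{\zeta(z+i)(\zeta-z)},\\
\tilde F(z)=\frac1{2\pi i}\int_JF(\zeta)\cK(z,\zeta)\,d\zeta-\sum_\zeta h_\zeta F_\zeta\cK(z,\zeta).
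\end{gather*}
The membership in $H^2$ is clear from the first form of $\cK$, and the two limits from the second. Both $\cK(z,\zeta)\,d\zeta$ and $ds/|s|$ are invariant when all variables are mapped by $z\mapsto-1/z$. So we may assume that $J$ is a standard panel.

By the Plemelj formula, subtracting $F1_J$ changes the boundary value of the integral from above into its boundary value from below. In the latter we can deform $J$ to $\varphi(\R+i\pi/6)$. Thus, for almost every $s$,
\[
\tilde F(s)-F(s)1_J(s)=\int_\R\Xi_s\Big(y+\frac{i\pi}6\Big)dy-\sum_\zeta h_\zeta F_\zeta\cK(s,\zeta),\qquad
\Xi_s(w)=\frac{F(\varphi(w))\,\varphi'(w)\,\cK(s,\varphi(w))}{2\pi i}.
\]
On the lens $|\zeta|\ge1$. H\"older's inequality with exponents $8$ and $8/7$ gives
\[
\int_\R|\cK(s,\zeta)|\frac{ds}{|s|}\le2\int_\R\frac{ds}{|s+i||s-\zeta|}\le C(\Im\zeta)^{-1/8}.
\]
With Lemma \ref{geometry}(a) we obtain, for $w=y+iv$,
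\begin{align}
\int_\R|\varphi'(w)\cK(s,\varphi(w))|\frac{ds}{|s|}\le Cv^{-1/8}\min\big(1,e^{\Lambda-|y|}\big)^{7/8}. \label{kernel}
\end{align}
There are three errors to estimate.

\emph{Discretization.} If $s$ is not an endpoint of $J$, then $\Xi_s$ is analytic in $0<v<\pi/2$ and decays exponentially as $|y|\to\infty$. Let $v_1=1/(4n)$ and $v_2=\pi/2-1/(4n)$. Apply Poisson summation and move each Fourier integral to one of the lines $v=v_1$, $v=v_2$. This gives
\[
\bigg|\int_\R\Xi_s\Big(y+\frac{i\pi}6\Big)dy-\frac1n\sum_{j\in\mathbb Z}\Xi_s\Big(\frac jn+\frac{i\pi}6\Big)\bigg|
\le\sum_{r=1}^2\frac{\int_\R|\Xi_s(y+iv_r)|\,dy}{e^{2\pi n|v_r-\pi/6|}-1}.
\]
For $r=1$, the denominator is at least $ce^{\pi^2n/3}$ and $|F|\le CA$. For $r=2$, the denominator is at least $ce^{2\pi^2n/3}$ and $|F|\le Ae^{\pi^2n/3}$. By \eqref{kernel}, the integral of the right side against $ds/|s|$ is at most $CA(1+\Lambda)n^{1/8}e^{-\pi^2n/3}$. This suffices, since $\pi^2/3>3$.

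\emph{Truncation.} On the line $v=\pi/6$ we have $|F|\le Ae^{\pi^2n/9}$. By \eqref{kernel}, the terms with $|j|>n(\Lambda+5n)$ contribute at most $CAe^{(\pi^2/9-35/8)n}\le CAe^{-3n}$.

\emph{Inexact values.} By \eqref{kernel}, replacing $F(\zeta)$ by $F_\zeta$ contributes at most $CA(1+\Lambda)e^{-3n}$.
\end{proof}

The second estimate bounds the Blaschke product of the nodes from below. It does not depend on the number or the lengths of the panels.

\begin{lemma}\label{blaschke}
Take any subfamily of the panels, with union $\Sigma$, and let $B$ be the Blaschke product whose zeros are their nodes. If $z\in\C_+$ lies in none of their lenses, then
\[
-\log|B(z)|\le\Big(\frac{\pi^2n}3+4\pi\Big)\,\omega(z,\Sigma).
\]
In particular, if $\varphi$ is the map of a panel outside the subfamily and $0<\Im w<\pi/2$, then
\begin{align}
|B(\varphi(w))|^{-1}\le e^{2\pi}\exp\Big(\frac{\pi n}3\Im w\Big). \label{Bbound}
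\end{align}
\end{lemma}
\begin{proof}
Both sides of the first inequality are additive over panels, so consider one panel $J$ with map $\varphi_J$. For $w=y+iv$ let
\[
G(w)=\log\left|\frac{z-\overline{\varphi_J(w)}}{z-\varphi_J(w)}\right|.
\]
This function is positive and harmonic for $0<v<\pi/2$, and it vanishes for $v=0$. For $0\le v\le\pi/6$, it decays exponentially with its derivatives as $|y|\to\infty$. So $\int G(y+iv)\,dy$ is linear in $v$ there. Its slope is
\[
\int_\R G_v(y)\,dy=\int_\R\frac{2\Im z}{|z-\varphi_J(y)|^2}\,\varphi_J'(y)\,dy=2\pi\,\omega(z,J).
\]
Hence $\int G(y+i\pi/6)\,dy=(\pi^2/3)\,\omega(z,J)$. Harnack's inequality in a disc of radius $\pi/6$ gives $|G_y|\le(12/\pi)G$ on the line $v=\pi/6$. Integrating along that line,
\[
\sum_{j\in\mathbb Z}G\Big(\frac jn+\frac{i\pi}6\Big)\le n\int G\,dy+\int|G_y|\,dy\le\Big(\frac{\pi^2n}3+4\pi\Big)\,\omega(z,J).
\]
This proves the first claim. For the second, Lemma \ref{geometry}(b) shows that $\varphi(w)$ lies in no other lens and that $\omega(\varphi(w),\Sigma)\le\Im w/\pi$.
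\end{proof}

\section{Convergence results}
\subsection{Uniform convergence in $x$ and $t$}
\begin{theorem}\label{error}
Assume (S). For every approximation of the data, every $n\ge1$, and all $x\in\R$, $t\ge0$,
\[
\big\|W(0)\delta(0)^{\sigma_3}-\Theta(u(x,t)/2)\big\|\le4\cE+C\cA^6\cL\,e^{-3n}.
\]
The constant $C$ depends only on $\sum_\kappa\mu_\kappa$.
\end{theorem}
\begin{proof}
Let $\Psi=\Phi\delta^{-\sigma_3}$, and define on $\R$
\[
f=\tilde\rho\,\delta^{-2}e^\theta\,1_{|s|>z_0},\qquad g=\tilde q\,\delta^2e^{-\theta}\,1_{|s|<z_0}.
\]
By \eqref{sign} and \eqref{delta}, $f$ is bounded by $\cA^2$ on the lower lenses, and $g$ is bounded by $\cA^2$ on the upper lenses.

\emph{Step 1: meromorphic replacements for $f$ and $g$.} Apply Lemma \ref{quad} to $f$ on each lower panel, and let $\tilde f$ be the sum of the resulting functions. Then $\tilde f-p-P$ is analytic in $\C_+$.

Let $B$ be the Blaschke product with zeros $\cP$. By \eqref{Bbound} and Lemma \ref{geometry}(d), on every upper lens
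\[
|(g/B^2)(\varphi(w))|\le C\cA^2\exp\Big(\frac{2\pi n}3\Im w\Big).
\]
An error $e^{-5n}$ in $\tilde q(\zeta)$ changes $(g/B^2)(\zeta)$ by at most $C\cA e^{(\pi^2/9-5)n}\le C\cA e^{-3n}$. So Lemma \ref{quad} applies to $g/B^2$ on each upper panel. Let $\tilde g$ be $B^2$ times the sum of the resulting functions.

The factor $B^2$ cancels in the residues, so $\tilde g-Q$ is analytic in $\C_+$. In addition, $\tilde g$ vanishes at each point of $\cP$ to at least twice the multiplicity of that point. Since $|B|=1$ on $\R$,
\begin{align}
\int_\R\big(|f-\tilde f|+|g-\tilde g|\big)\frac{ds}{|s|}\le C\cA^2\cL\,e^{-3n}. \label{fg}
\end{align}

\emph{Step 2: the discrete solution solves a nearby problem exactly.} We claim that
\[
\hat W=WU(\tilde g)L(\tilde f-p)
\]
is analytic in $\C_+$. At a point of $\cQ$, each factor of $[WU(Q)]\,U(\tilde g-Q)\,L(\tilde f-p)$ is analytic. At a point of $\cP$, write
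\[
\hat W=[WL(P)]\,\big[L(-P)U(\tilde g)L(P)\big]\,L(\tilde f-p-P).
\]
The outer factors are analytic. The middle factor equals
\[
I+\tilde g\begin{pmatrix}P&1\\-P^2&-P\end{pmatrix},
\]
and it is analytic because of the zeros of $\tilde g$. This proves the claim.

By \eqref{rhp} and the definition of $p$, the matrix $\Psi L(-p)$ is also analytic in $\C_+$. Hence so is
\[
R=\Psi L(-p)\hat W^{-1}=\Psi L(-\tilde f)U(-\tilde g)W^{-1},
\]
and $\det R=1$. The norming data have cancelled, however large $e^{\theta(\kappa)}$ may be.

By (F1) and \eqref{factor}, each entry of the last expression is a function in $N^+$ divided by a finite Blaschke product. Being analytic, it lies in $N^+$. Along the imaginary axis, $R\to I$ at infinity, and at zero $R$ tends to the unitary matrix
\[
R_0=\Theta(u/2)\,\delta(0)^{-\sigma_3}W(0)^{-1}.
\]
The error to be estimated equals $\|R_0-I\|$.

\emph{Step 3: boundary values.} Almost everywhere on $\R$,
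\[
R=\big[\Psi L(-f)U(-g)\big]\,\big[U(g)L(f-\tilde f)U(-g)\big]\,U(g-\tilde g)\,W^{-1}.
\]
The last three factors have norms at most $1+(1+|g|^2)|f-\tilde f|$, $1+|g-\tilde g|$ and $1$, respectively. For $|s|>z_0$, \eqref{rhp} shows that the first factor is
\[
m^+\delta^{-\sigma_3}L\big((\rho-\tilde\rho)\delta^{-2}e^\theta\big).
\]
Its norm is at most $1+|\rho-\tilde\rho|$, since $|\delta|=1$ there.

For $|s|<z_0$ we use $L(\rho e^\theta)=Ve^{\ell\sigma_3/2}U(qe^{-\theta})$ with $V$ unitary. This holds because $L(\rho e^\theta)$ and $e^{\ell\sigma_3/2}U(qe^{-\theta})$ have the same Gram matrix. The first factor is then
\[
m^+V\,\big(e^{\ell/2}/\delta\big)^{\sigma_3}\,U\big((q-\tilde q)\delta^2e^{-\theta}\big).
\]
By \eqref{delta}, its norm is at most $e^{|\ell-\tilde\ell|/2}(1+e^{\tilde\ell}|q-\tilde q|)$.

Take logarithms and use \eqref{E}, \eqref{fg} and $|g|\le\cA^2$. We obtain
\[
\int_\R\log\|R\|\,\frac{ds}{|s|}\le\cE+C\cA^6\cL\,e^{-3n}.
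\]
Lemma \ref{compare} completes the proof.
\end{proof}

\subsection{Conditioning of the linear system}
We first fix the scaling. Let $\lambda$ be a point of $\cP$, $\cQ$, $\bar\cP$ or $\bar\cQ$, of multiplicity $\mu_\lambda$. Put $y_\lambda=|\Im\lambda|$ and $\xi=(z-\lambda)/y_\lambda$. One component of $\chi$ may be singular at $\lambda$, and the other is regular. Write the principal part of the first and the Taylor series of the second as
\[
y_\lambda^{-1/2}\sum_{k=1}^{\mu_\lambda}\alpha_{\lambda,k}\,\xi^{-k},\qquad y_\lambda^{-1/2}\sum_{k\ge0}\beta_{\lambda,k}\,\xi^k.
\]
Let $\mathbf v_\lambda\in\C^{2\mu_\lambda}$ collect the $\alpha_{\lambda,k}$ and the first $\mu_\lambda$ of the $\beta_{\lambda,k}$. The condition at $\lambda$ says that $\mathbf v_\lambda$ lies in a subspace $V_\lambda$ of dimension $\mu_\lambda$. Write it as $E_\lambda\mathbf v_\lambda=0$, where $E_\lambda$ has $\mu_\lambda$ orthonormal rows. For a simple pole this is a row scaling.

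The system matrix $\mathbf M$ maps $\alpha\in\C^{2N}$ to $\mathbf e=(E_\lambda\mathbf v_\lambda)_\lambda$. Here $\chi$ is the rational row with principal parts $\alpha$ and $\chi(\infty)=0$.

\begin{proposition}\label{cond}
For all $x\in\R$ and $t\ge0$,
\[
\|\mathbf M\|\,\|\mathbf M^{-1}\|\le CN^2\cA^6e^{\pi^2n},
\]
where $C$ depends only on the eigenvalues, their multiplicities and $d_*$.
\end{proposition}
\begin{proof}
Put $D=\cA^2e^{\pi^2n/3}$, and let $\|\chi\|_2$ be the norm in $L^2(\R)$. If the poles of $\chi_j$ in $\C_+$ are among the zeros of a Blaschke product $B$, then $B\chi_j\in H^2$. Therefore
\begin{align}
|\chi_j(z)|\le\frac{\|\chi\|_2}{|B(z)|\sqrt{4\pi\Im z}}. \label{point}
\end{align}
The same argument applies in the lower half-plane.

Let $\lambda$ be a node or its conjugate. In the half-plane of $\lambda$, the regular component has poles only at nodes of the other type and possibly at eigenvalues. So \eqref{point}, \eqref{Bbound} and Lemma \ref{geometry}(d) give $|\beta_{\lambda,0}|\le Ce^{\pi^2n/18}\|\chi\|_2$. The condition at $\lambda$ has the form $\alpha_{\lambda,1}+\tau\beta_{\lambda,0}=0$, where $|\tau|$ is the modulus of the residue in \eqref{PQ} divided by $y_\lambda$. The ratio $|\varphi'|/\Im\varphi$ is invariant under inversion, so Lemma \ref{geometry}(a) gives $|\tau|\le C\cA^2$. It follows that
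\begin{align}
|\mathbf v_\lambda|\le CD\big(\|\chi\|_2+|\mathbf e_\lambda|\big). \label{local}
\end{align}
If $\lambda$ is an eigenvalue or its conjugate, take a small fixed circle about it that avoids all lenses and their reflections. On this circle $|\chi|\le Ce^{\pi^2n/3}\|\chi\|_2$, by \eqref{point} and Lemma \ref{blaschke}. Cauchy's estimates give \eqref{local} in this case too.

The residue of $\chi(z)\chi(\bar z)^\dagger$ at $\lambda\in\C_+$ is
\[
\sum_{k=1}^{\mu_\lambda}\big(\alpha_{\lambda,k}\,\overline{\beta_{\bar\lambda,k-1}}+\beta_{\lambda,k-1}\,\overline{\alpha_{\bar\lambda,k}}\big).
\]
This is a sesquilinear form of norm one in $(\mathbf v_\lambda,\mathbf v_{\bar\lambda})$. By \eqref{pair} it vanishes on $V_\lambda\times V_{\bar\lambda}$. So its modulus is at most $|\mathbf e_\lambda||\mathbf v_{\bar\lambda}|+|\mathbf v_\lambda||\mathbf e_{\bar\lambda}|$. The residue theorem now gives $\|\chi\|_2^2\le2\pi|\mathbf e||\mathbf v|$, where $\mathbf v=(\mathbf v_\lambda)_\lambda$. With \eqref{local},
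\[
|\mathbf v|\le CD\big(\sqrt{N|\mathbf e||\mathbf v|}+|\mathbf e|\big).
\]
Hence $|\alpha|\le|\mathbf v|\le CND^2|\mathbf e|$, that is, $\|\mathbf M^{-1}\|\le CND^2$.

To bound $\|\mathbf M\|$, consider the entries of the map $\alpha\mapsto\beta$. An entry that couples two nodes or conjugate nodes $\lambda,\lambda'$ has modulus $\sqrt{y_\lambda y_{\lambda'}}/|\lambda-\lambda'|$. This is at most $1/2$ if they lie in opposite half-planes. Otherwise they are of different types, and it is at most $|\lambda-\bar\lambda'|/|\lambda-\lambda'|\le CD$ by \eqref{Bbound}. Entries that involve an eigenvalue are bounded, because the distances are bounded below and all $y_\lambda$ are bounded above. Thus $|\mathbf e|\le|\mathbf v|\le CND|\alpha|$, and the result follows.
\end{proof}

\subsection{Accuracy and cost}
\begin{proof}[Proof of Theorem \ref{main}]
It suffices to consider small $\eps$. Take the approximation of Proposition \ref{approx}. Let $n\ge1$ be the least integer for which the second term in Theorem \ref{error} is at most $\eps/2$. Then $n=O(\log(1/\eps))$. So $e^{-5n}\ge\eps^{C'}$ for a fixed $C'$, and Proposition \ref{approx} supplies the values in \eqref{PQ} with the required accuracy. Theorem \ref{error} shows that $\Theta_\eps=W(0)\delta(0)^{\sigma_3}$ has error at most $\eps$ for all $x$ and $t$.

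By \eqref{N}, we have $N=O(\eps^{-2\gamma/3}\log^2(1/\eps))$ in case (S) and $N=O(\log^2(1/\eps))$ in case (A). In both cases $N=O(N_\eps)$. The system is nonsingular by Lemma \ref{solvable}, and its condition number is at most $\eps^{-C}$ by Proposition \ref{cond}.

The Cauchy integral of a polynomial piece with $k$ coefficients takes $O(k^2)$ operations. So each value of $\delta$, and each of the finitely many derivatives needed for $p$, takes $O(N_\eps^2)$ operations. Assembling and solving the system therefore takes $O(N_\eps^3)$ operations.
\end{proof}

\begin{remark*}
Spectral singularities occur in the family of initial values used for testing in \cite{dty}. For $u(x,0)=2\arccos(\tanh(x/2))$ and $u_t(x,0)=0$, the explicit reflection coefficient of Buckingham and Miller \cite{bm} has poles at $z=\pm1$. These data violate the hypotheses of \cite{dty}. They satisfy (A), so Theorem \ref{main} applies with a system of size $O(\log^2(1/\eps))$.
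\end{remark*}

\begin{remark*}
Theorem \ref{main} has the following limits. It determines $u$ modulo $4\pi$. It does not cover real zeros of $a$ of infinite order. It does not count the cost of direct scattering, which is paid once for all $x$ and $t$. It bounds the condition number of the system but does not analyze rounding in its assembly. Finally, it takes the discrete data as exact. Some such assumption is unavoidable: an error in $|\kappa|$ changes the velocity of a soliton, and its effect cannot stay small for all time.
\end{remark*}

\end{document}
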